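# Exact Conductance, Noise and Counting Statistics of a Diffusive Superconductor–Normal Metal Proximity Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the quasiclassical problem of charge transport through a diffusive normal wire attached to a superconductor. The reentrant conductance is expressed through elliptic integrals. For a long wire it is fixed by the averaged density of states alone and obeys a parameter-free sum rule. The generating function of subgap charge transfer is reduced to the stationary value of one contour integral. This yields the shot noise and all higher cumulants at any ratio of voltage to Thouless energy.

---

The conductance of a diffusive wire in contact with a superconductor returns to its normal value at zero energy [1] and passes through a maximum at a few Thouless energies [2,3]. Golubov, Wilhelm and Zaikin [3] obtained the low and high temperature asymptotics of this reentrant dependence and connected them numerically. The effect was soon observed [4], and the full curve is still computed by numerical integration of the Usadel equation [5]. A similar reentrance was later found in the noise [6,7]. Its counting statistics is known analytically far below and far above the Thouless energy [8], and numerically in between [6,9]. The closest analytic result is that of Houzet and Pistolesi [10], who reduced the noise to a linear differential equation which in general has to be solved numerically.

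In this paper we show that no such numerical integration is needed. We first evaluate the conductance exactly, for any energy and gap and also in the presence of tunnel barriers. For a long wire with transparent contacts the result takes the form

$$
\frac{G(\varepsilon)}{G_N}=2-\frac{1}{\varepsilon N(\varepsilon)}\int_0^\varepsilon N(\varepsilon')\,d\varepsilon' ,
\tag{1}
$$

where $N$ is the density of states averaged over the wire. This makes exact the connection between reentrance and the induced gap structure suggested in [3]. We then solve the Usadel equation with a counting field. The result, eq. (19), gives every cumulant of the transferred charge, and eq. (26) gives the noise explicitly. To our knowledge these formulas have not been obtained before.

Let us consider a uniform wire of length $d$, diffusion coefficient $\mathcal D$ and normal conductance $G_N$. We measure $x$ in units of $d$ and place the normal reservoir at $x=0$ and the superconductor at $x=1$. As in [3], inelastic scattering and the pairing interaction in the wire are neglected. We put $\hbar=k_B=1$, $\varepsilon_d=\mathcal D/d^2$ and $\kappa=2\varepsilon/\varepsilon_d$.

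The retarded Green functions are written as $\cos\theta$ and $\sin\theta$ with $\theta=\alpha+i\beta$, so that $\beta$ is the $\theta_1$ of [3]. The Usadel equation reads

$$
\theta''=-i\kappa\sin\theta ,\qquad\text{i.e.}\qquad
\alpha''=\kappa\cos\alpha\sinh\beta,\quad \beta''=-\kappa\sin\alpha\cosh\beta .
\tag{2}
$$

For transparent contacts $\theta(0)=0$ and $\theta(1)=\theta_S$, where $\tan\theta_S=i\Delta/\varepsilon$. The kinetic equation gives the spectral conductance $D=G/G_N$ and the normalized linear conductance [3,11]:

$$
\frac1{D(\varepsilon)}=R=\int_0^1\operatorname{sech}^2\!\beta\,dx,\qquad
\bar\sigma(T)=\int_0^\infty\frac{d\varepsilon}{2T}\,D(\varepsilon)\operatorname{sech}^2\frac{\varepsilon}{2T}.
\tag{3}
$$

We work with the physical solution, for which the local density of states $\nu(x)=\operatorname{Re}\cos\theta=\cos\alpha\cosh\beta$ is positive at $x<1$. We also define $g=\int_0^1\cos\theta\,dx$, so that $N=\operatorname{Re}g$.

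The integrand in (3) involves both $\theta$ and its complex conjugate, yet the integral can be taken. Eq. (2) has the first integral

$$
\mathcal E=\tfrac12\theta'^2-i\kappa\cos\theta\equiv H+iM,\qquad M=\alpha'\beta'-\kappa\nu(x).
\tag{4}
$$

Using (2) and (4) we find

$$
(\alpha'\tanh\beta)'=\kappa\nu\tanh^2\!\beta+(M+\kappa\nu)\operatorname{sech}^2\!\beta=\kappa\nu+M\operatorname{sech}^2\!\beta .
$$

Hence, for any boundary conditions,

$$
MR=\big[\alpha'\tanh\beta\big]_0^1-\kappa N .
\tag{5}
$$

Let us first take transparent contacts and $\varepsilon,\varepsilon_d\ll\Delta$, so that $\theta_S=\pi/2$. We return to the general case at the end. Now $\beta$ vanishes at both ends, and

$$
R=-\kappa N/M,\qquad M<0 .
\tag{6}
$$

Eq. (2) makes stationary the action $\int_0^1(\theta'^2/2+i\kappa\cos\theta)\,dx=\mathcal E+2i\kappa g$. The derivative of this action with respect to $\kappa$ is therefore $ig$, and its value at $\kappa=0$ is real. Taking imaginary parts, we get $M+2\kappa N=\int_0^\kappa N\,d\kappa'$. Together with (6) this proves eq. (1).

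To make the result explicit we write $\theta=2\operatorname{am}(Fx|\mu)$. Here $F=F(\pi/4|\mu)$ and $E=E(\pi/4|\mu)$ are the incomplete elliptic integrals, continued from $\mu=0$ along the curve $\mu F^2=i\kappa$. Then

$$
\mathcal E=\tfrac12\theta'(1)^2=2F^2-i\kappa,\qquad i\kappa g=2EF-\mathcal E ,
\tag{7}
$$

and the whole reentrance curve is given by

$$
\boxed{\;\frac{G_N}{G(\varepsilon)}=1+\frac{2\operatorname{Im}(EF)}{\kappa-2\operatorname{Im}F^2},\qquad \mu F^2=i\kappa .\;}
\tag{8}
$$

Eq. (1) has a simple meaning. The conductance exceeds $G_N$ to the extent that $N(\varepsilon)$ exceeds its running average $\bar N=\varepsilon^{-1}\int_0^\varepsilon N\,d\varepsilon'$. The two coincide at $\varepsilon=0$, where both equal $2/\pi$, and again at high energies, where both tend to 1. If $N=(2/\pi)(1+a\varepsilon^2+\dots)$, then $D=1+\frac23a\varepsilon^2+\dots$. Thus the $T^2$ law of [3] measures the curvature of the density of states.

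Eq. (1) can also be written as $d\ln\bar N/d\ln\varepsilon=(D-1)/(2-D)$. The $T=0$ differential conductance $G(V)$ therefore determines $N(\varepsilon)$. Integrating over all energies, we arrive at the sum rule

$$
\int_0^\infty\frac{G(V)-G_N}{2G_N-G(V)}\,\frac{dV}{V}=\ln\frac\pi2 .
\tag{9}
$$

For $\kappa\gg1$ the value $\theta'(0)$ is exponentially small in $\sqrt\kappa$. With this accuracy $\mathcal E=-i\kappa$ and $\theta'=2\sqrt{-i\kappa}\,\sin(\theta/2)$, so that

$$
g=1-\frac{(\sqrt2-1)(1+i)}{\sqrt\kappa},\qquad R=N=1-\frac{\sqrt2-1}{\sqrt\kappa}.
\tag{10}
$$

We expand $1/R$ and use $\int_0^\infty y^{-1/2}\operatorname{sech}^2y\,dy=(4-\sqrt2)\zeta(3/2)/(2\sqrt\pi)$ in (3). For $\varepsilon_d\ll T\ll\Delta$ this gives

$$
\bar\sigma=1+B\sqrt{\frac{\varepsilon_d}{T}}+\frac{3-2\sqrt2}{4}\,\frac{\varepsilon_d}{T}\ln\frac{T}{\varepsilon_d}+O\!\left(\frac{\varepsilon_d}{T}\right),\qquad
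B=\frac{(5\sqrt2-6)\,\zeta(3/2)}{4\sqrt\pi}\approx0.395 .
\tag{11}
$$

The exact constant replaces the value $B=0.42$ of [3].

We now turn to the statistics of the charge transferred during a long time $t_0$. In the approach of [6,8] the generating function is

$$
\ln Z(\chi)=-\frac{t_0G_N}{e^2}\int_0^\infty d\varepsilon\,[\mathcal S(\chi)-\mathcal S(0)],\qquad
\mathcal S=\frac18\int_0^1dx\,\operatorname{Tr}\big(\check G'^2+2i\kappa\tau_3\check G\big).
\tag{12}
$$

The $4\times4$ matrix $\check G$ obeys $\check G^2=1$ and $(\check G\check G')'=-\frac{i\kappa}2[\tau_3,\check G]$. The Pauli matrices $\tau_j$ and $\sigma_j$ act in Nambu and Keldysh space respectively. At the ends $\check G(1)=\tau_1$ and $\check G(0)=\operatorname{diag}(\bar G_+,-\bar G_-)$, where

$$
\bar G_\pm=\begin{pmatrix}1-2f_\pm&2f_\pm e^{\pm i\chi}\\ 2(1-f_\pm)e^{\mp i\chi}&2f_\pm-1\end{pmatrix}
$$

and $f_\pm$ is the Fermi function at $\varepsilon\mp eV$.

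A rotation in Keldysh space leaves $\tau_3$ and $\check G(1)$ unchanged and brings $\bar G_\pm$ to the form $\sigma_3\cos\Psi\pm\sigma_1\sin\Psi$. The angle is fixed by $\cos2\Psi=\frac12\operatorname{Tr}\bar G_+\bar G_-$, which gives the familiar combination [12]

$$
-\sin^2\Psi=f_+(1-f_-)(e^{2i\chi}-1)+f_-(1-f_+)(e^{-2i\chi}-1).
\tag{13}
$$

Let us introduce the anticommuting matrices $\gamma_1=\tau_3\sigma_3$, $\gamma_2=\sigma_1$, $\gamma_3=\tau_1\sigma_3$, $\gamma_4=\tau_2\sigma_3$ and put

$$
\check G=e^{-i\alpha\gamma_4}\,\hat n,\qquad
\hat n=\cosh\beta\,(\gamma_1\cos\psi+\gamma_2\sin\psi)+i\gamma_3\sinh\beta .
$$

For $\psi=0$ this is the usual pair of retarded and advanced functions. The boundary conditions hold if $\alpha$ and $\beta$ have their former end values, $\psi(0)=\Psi$ and $\psi(1)=0$.

Since $\check G\check G'=i\alpha'\gamma_4+\hat n\hat n'$ and $\tau_3=i\gamma_4\gamma_3$, the matrix equation splits into $\alpha''=\kappa\cos\alpha\sinh\beta$ and $[\hat n,\hat n''+i\kappa\gamma_3\sin\alpha]=0$. The latter implies that $\ell=-\psi'\cosh^2\!\beta$ is constant. With $s=\ell^2$ we obtain

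$$
\alpha''=\kappa\cos\alpha\sinh\beta,\qquad
\beta''=-\kappa\sin\alpha\cosh\beta-s\tanh\beta\operatorname{sech}^2\!\beta ,
\tag{14}
$$

$$
\mathcal S=\mathcal A(s)+\ell\Psi,\qquad
\mathcal A=\int_0^1\!dx\Big[\tfrac12\big(\alpha'^2-\beta'^2-s\operatorname{sech}^2\!\beta\big)+\kappa\sin\alpha\sinh\beta\Big].
\tag{15}
$$

Eqs. (14) make $\mathcal A$ stationary, so that $-2\partial_s\mathcal A=\int_0^1\operatorname{sech}^2\!\beta\,dx$. The remaining condition $\Psi=\ell\int_0^1\operatorname{sech}^2\!\beta\,dx$ then states that $\mathcal S$ is stationary in $\ell$.

Before solving (14) we note three properties of the solution at $s=0$. Let $\hat{\mathcal L}=\partial_x^2+i\kappa\cos\theta$. Any solution of $\hat{\mathcal L}h=0$ satisfies $\operatorname{Im}(h^*h')'=-\kappa\nu|h|^2$, so a nonzero $h$ cannot vanish at both ends.

- The solution of (14) is therefore analytic in $s$ and $\kappa$ near $s=0$. This includes $\kappa=0$, where $\hat{\mathcal L}=\partial_x^2$.
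- The choice $h=\theta'$, for which $h'(0)=0$ and $h(0)\ne0$, shows that $\theta'$ never vanishes.
- The choice $h=\theta'\int_0^x\theta'^{-2}dx$ shows that $\int_0^1\theta'^{-2}dx\neq0$.

Now consider, for real $H$, $J$ and $s$, the algebraic equation

$$
Q(k)\equiv k^4-2Hk^2-J=2i\kappa\,w\cos\vartheta,\qquad w=k^2\sqrt{1-s/k^2}.
\tag{16}
$$

For $s=0$ and $J=M^2$ it factorizes as

$$
(k^2-pk+iM)(k^2+pk+iM)=0,\qquad p^2=2\mathcal E+2i\kappa\cos\vartheta .
\tag{17}
$$

Let $\mathcal C$ be the path from $0$ to $\pi/2$ traced by $\vartheta=\theta(x)$ at $s=0$, with $p=\theta'$ on it. Let $k_{1,2}(\vartheta)$ be the roots of (16) which continue the roots of the first factor in (17). Their sum is analytic near $\mathcal C$ for small $s$, because $p\ne0$ and $M\neq0$. We define

$$
W(H,J,s)=\operatorname{Re}\int_{\mathcal C}(k_1+k_2)\,d\vartheta .
\tag{18}
$$

Our result for the counting statistics is

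$$
\boxed{\;\mathcal S=\operatorname*{ext}_{H,\,J,\,\ell}\big[\,W(H,J,\ell^2)-H+\ell\Psi\,\big],\;}
\tag{19}
$$

where the stationary point is the one continued from (7) at $\Psi=0$. Eq. (19) holds for every $\kappa>0$ in a neighborhood of $\Psi=0$ and thus determines all cumulants.

The derivation rests on a Lax representation of (14). This mechanical system is a complex form of the two-particle Sutherland model in an external field, whose integrability goes back to Inozemtsev [13]. The matrices below are of the type used as boundary matrices of integrable chains [14], and the use of the Abel map is standard in finite-gap theory [15]. What has to be found is the action for the boundary conditions of the wire.

We put

$$
a_\pm=k\sin\alpha\pm i\alpha'\cos\alpha,\qquad c_\pm=k\sinh\beta\pm i\beta'\cosh\beta,\qquad b^2=\beta'^2-s\operatorname{sech}^2\!\beta,
$$

$$
L_1=\begin{pmatrix}k^2-\alpha'^2&a_+\\ \kappa a_-&-\kappa\cos^2\!\alpha\end{pmatrix},\qquad
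L_2=\begin{pmatrix}k^2+b^2&c_+\\ \kappa c_-&\kappa\cosh^2\!\beta\end{pmatrix},
$$

$$
U_1=-i\begin{pmatrix}k/2&\sinh\beta\\ \kappa\sin\alpha&-k/2\end{pmatrix},\qquad
U_2=-i\begin{pmatrix}k/2&\sin\alpha\\ \kappa\sinh\beta&-k/2\end{pmatrix}.
$$

Eqs. (14) give $(b^2)'=-2\kappa\beta'\sin\alpha\cosh\beta$ and

$$
\begin{aligned}
\pm ia_\pm'&=ka_\pm-(k^2-\alpha'^2)\sin\alpha-\kappa\cos^2\!\alpha\sinh\beta,\\
\pm ic_\pm'&=kc_\pm-(k^2+b^2)\sinh\beta+\kappa\sin\alpha\cosh^2\!\beta .
\end{aligned}
$$

It follows entry by entry that $L_1'=U_1L_1-L_1U_2$ and $L_2'=U_2L_2-L_2U_1$. The product $L=L_1L_2$ therefore obeys $L'=[U_1,L]$. Its determinant is $-\kappa^2k^2(k^2-s)$, and its trace is $Q(k)$ with the conserved coefficients

$$
H=\tfrac12(\alpha'^2-b^2)-\kappa\sin\alpha\sinh\beta,\qquad
J=(\alpha'\beta'-\kappa\cos\alpha\cosh\beta)^2-s\,\alpha'^2\operatorname{sech}^2\!\beta .
\tag{20}
$$

At $s=0$ these reduce to $\operatorname{Re}\mathcal E$ and $M^2$. We show first that the values (20) make $W-H$ stationary, and then that the stationary value equals $\mathcal A$.

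The difference $Y$ of the eigenvalues of $L$ satisfies $Y^2=Q^2+4\kappa^2w^2$. In the variables $z=k^2$ and $y=kY$ this is the curve

$$
y^2=z\big[(z^2-2Hz-J)^2+4\kappa^2z(z-s)\big].
\tag{21}
$$

At $s=0$ its finite branch points are $z=0$ and the roots of $z^2-2(H\pm i\kappa)z-M^2$. They are distinct unless $M=0$ or $\mathcal E=\pm i\kappa$. These cases are excluded by $M<0$ and $2(\mathcal E+i\kappa)=\theta'(0)^2\ne0$.

For small $s$ the curve is thus smooth and of genus two. The periods of

$$
\boldsymbol\omega=(1,z)\,\frac{dz}{2y}=(1,k^2)\,\frac{dk}{Y}
$$

form a lattice in $\mathbb C^2$ which varies continuously with $s$. Below, the sign $\simeq$ means equality up to a half-period. All integrals of $\boldsymbol\omega$ start at a branch point, the choice of which affects them only by half-periods.

The element $L_{21}=\kappa a_-(k^2+b^2)-\kappa^2c_-\cos^2\!\alpha$ is a cubic in $k$ with leading coefficient $\kappa\sin\alpha$. Its zeros $q_j$, together with $Y_j=(L_{11}-L_{22})_{k=q_j}$, define three points $P_j(x)$ on the curve (21). The Lax equation gives $L_{21}'=ikL_{21}-i\kappa\sin\alpha\,(L_{11}-L_{22})$. Evaluating it at $k=q_j$ and summing over $j$, we get

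$$
q_j'=\frac{iY_j}{\prod_{l\ne j}(q_j-q_l)},\qquad
\frac d{dx}\sum_j\int^{P_j}\boldsymbol\omega=(0,i).
\tag{22}
$$

The sum is continuous at the isolated values of $x$ where zeros collide or pass through infinity.

At $x=0$ both $L_{21}$ and $L_{11}-L_{22}$ are even in $k$. One point is then at infinity and the other two are $(z,\pm y)$, or else all three are at infinity. In either case the sum is $\simeq0$.

At $x=1$ we have $L_{21}=\kappa k(k^2+b^2)$, and $Y=-2i\kappa k\beta'$ at $k=\pm ib$. One point is the branch point $z=0$. The other two coincide at $P=(-b^2,\,2i\kappa b^2\beta')$. Integrating (22) along the wire we conclude that

$$
2\int^{P}\boldsymbol\omega\simeq(0,i).
\tag{23}
$$

Let us compare this with the derivatives of $W$. As $\vartheta$ runs along $\mathcal C$, each root $k_j$ traces a path on the curve (21) with $Y=-2\kappa w\sin\vartheta$. (If $k_1=k_2$ somewhere, we shift $\mathcal C$ slightly, which does not change $W$.) Both paths start at branch points.

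At $x=1$ we have $Q=(k^2-\alpha'^2)(k^2+b^2)$, so the paths end at $k_1=\alpha'(1)$ and $k_2=ib(1)$, where $b$ has the sign of $\beta'$. The first end point has real $z$ and $y$. At the second one $w=-b\beta'$, so this end point is exactly $P$, with real $z$ and imaginary $y$. Since (21) has real coefficients, the integrals $\mathbf v_j$ of $\boldsymbol\omega$ along the two paths satisfy $\mathbf v_1^*\simeq\mathbf v_1$ and $\mathbf v_2^*\simeq-\mathbf v_2$.

Differentiation of (16) gives $(2\partial_Jk,\partial_Hk)\,d\vartheta=-2i\boldsymbol\omega$. Hence, by (23),

$$
i\,(2\partial_JW,\partial_HW)=\mathbf v_1-\mathbf v_1^*+\mathbf v_2-\mathbf v_2^*\simeq2\mathbf v_2\simeq(0,i).
$$

So $i(2\partial_JW,\partial_HW-1)$ is a half-period. At $s=0$ it vanishes, because there $W=\operatorname{Re}\int p\,d\vartheta$ and $\int d\vartheta/p=\int_0^1dx=1$. It is continuous in $s$ and the half-periods are discrete, so it vanishes for all small $s$.

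This proves that $W-H$ is stationary at the values (20). The stationary point is nondegenerate, since $\partial_{\mathcal E}^2\int p\,d\vartheta=-\int_0^1\theta'^{-2}dx\ne0$.

It remains to compare the stationary value $\tilde{\mathcal A}$ of $W-H$ with $\mathcal A$. From (15) and (20),

$$
(1-2s\partial_s-2\kappa\partial_\kappa)\mathcal A=H .
$$

The rescaling $(H,s,\kappa)\to\lambda^2(H,s,\kappa)$, $J\to\lambda^4J$ multiplies $W$ by $\lambda$. By Euler's relation $\tilde{\mathcal A}$ obeys the same equation. The coefficient of $s^n$ in $\mathcal A-\tilde{\mathcal A}$ is therefore $C_n\kappa^{1/2-n}$ with a constant $C_n$.

On the other hand, $\mathcal A$, $H$ and $J$ are analytic at $s=\kappa=0$. The Taylor coefficients of $k_1+k_2$ are symmetric rational functions of the unperturbed roots, singular only where their sum $p$ or product $iM$ vanishes. They are thus polynomials in $\kappa\cos\vartheta$, $p^{\pm1}$ and $M^{\pm1}$. As $\kappa\to0$ we have $p\to\pi/2$, while $M\approx-2\kappa/\pi$ has a simple zero. Each coefficient of $\mathcal A-\tilde{\mathcal A}$ consequently has a Laurent series in integer powers of $\kappa$. This forces $C_n=0$ and completes the derivation of (19).

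Let us now extract the cumulants. The expansion of (19) contains only the integrals $I_l=\int_0^1\theta'^{2l}dx$. Integrating $(\theta'^{2l-1}\sin\theta)'$ over the wire, we find

$$
\tfrac14(2l+1)I_{l+1}-2l\,\mathcal E I_l+(2l-1)(\mathcal E^2+\kappa^2)I_{l-1}=i\kappa\,\theta'(1)^{2l-1},
\tag{24}
$$

with $I_0=1$ and $I_1=2\mathcal E+2i\kappa g=4EF$. *To every order in $\Psi$ the action is therefore a rational function of $\kappa$ and of the real and imaginary parts of $\theta'(1)$ and $g$.* No functions are needed beyond those which enter the conductance.

We carry this out for the noise. Let $u=i\kappa\cos\vartheta=p^2/2-\mathcal E$. To second order in $s$, eq. (16) reads

$$
k^4-2(H+u)k^2-(M^2-us)=-\frac{us^2}{4k^2}.
$$

Without the right-hand side, $(k_1+k_2)^2=2\big(H+u+iM\sqrt{1-us/M^2}\,\big)$. The right-hand side shifts $k_1+k_2$ by $ius^2(p^2-iM)/(8M^3p)$. Thus

$$
k_1+k_2=p-\frac{ius}{2Mp}+\frac{s^2}{8M^2p}\Big[\frac{u^2}{p^2}+u+\frac{iu(p^2-u)}{M}\Big]+O(s^3).
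\tag{25}
$$

Write $\mathcal A=\mathcal A(0)-Rs/2-R_1s^2/4+\dots$ and $\langle\,\cdot\,\rangle=\int_{\mathcal C}(\,\cdot\,)\,d\vartheta/p$, so that $\langle u\rangle=i\kappa g$. The term linear in $s$ gives $R=-\kappa N/M$. This independently reproduces (6).

Under a shift $\delta\mathcal E$ the linear term of $W$ changes by $s\operatorname{Re}(\Lambda\,\delta\mathcal E)$, where $\Lambda=-i(R-\frac12+\mathcal EI_{-1})/(2M)$. The zeroth-order term of $W-H$ changes by $-\frac12\operatorname{Re}(I_{-1}\delta\mathcal E^2)$. The displacement of the stationary point therefore adds $s^2\operatorname{Re}(\Lambda^2/2I_{-1})$ to $\mathcal A$.

For the last term of (25) we need

$$
\langle u^2/p^2\rangle=\tfrac12\langle u\rangle-\tfrac12\mathcal E+\mathcal E^2I_{-1},\qquad
\langle u(p^2-u)\rangle=\tfrac13\big[i\kappa\theta'(1)+4\mathcal E\langle u\rangle-\kappa^2\big],
$$

where the second relation is (24) with $l=1$. Collecting these contributions gives $R_1$.

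Finally, $\mathcal S(\Psi)-\mathcal S(0)=\Psi^2/2R-R_1\Psi^4/4R^4+\dots$. At $T=0$ and $\varepsilon<eV$, eq. (13) gives $-\Psi^2=2i\chi+(2i\chi)^2/6+\dots$. The differential Fano factor $\mathcal F=(dS/dV)/(2e\,dI/dV)$, where $S$ is the noise power, is then $\frac23+2R_1/R^3$ at $\varepsilon=eV$. Explicitly,

$$
\boxed{\;\mathcal F=\frac23+\frac{2}{M^2R^3}\left[\Big(\frac R3-\frac14\Big)H+\frac{(2R-1)^2}{8}\operatorname{Re}\frac1{I_{-1}}+\frac{\kappa\operatorname{Im}g}{12}+\frac{\kappa\operatorname{Re}\theta'(1)}{6M}\right].\;}
\tag{26}
$$

Here $1/I_{-1}=(\mathcal E^2+\kappa^2)/[EF-i\kappa/\theta'(1)]$ by (24) with $l=0$. All other quantities are given by (7) and (8).

As $\kappa\to0$ the bracket tends to $\pi^2(\frac1{96}+\frac1{32}-\frac1{24})=0$, as it must. The leading correction is found most easily from (14). To lowest order $\beta=(4\kappa/\pi^2)[\sin(\pi x/2)-x]$, $(\partial_s\beta)''=-\beta$ and $R_1=-2\int_0^1\beta\,\partial_s\beta\,dx$. This gives

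$$
\mathcal F\approx\frac23-\frac{256}{\pi^4}\Big(\frac1{45}+\frac{14}{3\pi^2}-\frac{48}{\pi^4}\Big)\Big(\frac{eV}{\varepsilon_d}\Big)^2,\qquad eV\ll\varepsilon_d ,
\tag{27}
$$

where the coefficient is about $0.0060$.

In the opposite limit we insert (10) and $\operatorname{Re}\theta'(1)=\sqrt\kappa$ into (26). Up to exponentially small terms,

$$
\mathcal F=\frac23-\frac{\sqrt2+1}{6\,(\sqrt\kappa-\sqrt2+1)^3}\;\to\;\frac23-\frac{2+\sqrt2}{24}\Big(\frac{\varepsilon_d}{eV}\Big)^{3/2},\qquad eV\gg\varepsilon_d .
\tag{28}
$$

The Fano factor thus approaches $2/3$ from below on both sides, in agreement with the dip found in [6,7]. Its high-voltage tail decays as $V^{-3/2}$, whereas that of the conductance decays as $V^{-1/2}$. This explains why the effective charge was seen in [9] to recover while the conductance is still enhanced.

The condition $\varepsilon,\varepsilon_d\ll\Delta$ can be lifted. For any $\varepsilon<\Delta$ we have $\theta_S=\pi/2+i\beta_S$ with $\tanh\beta_S=\varepsilon/\Delta$, and eqs. (14) and (15) hold with $\beta(1)=\beta_S$. We extend $\mathcal C$ to the point $\pi/2+i\eta$ and obtain

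$$
\mathcal S=\operatorname*{ext}_{H,\,J,\,\ell,\,\xi}\big[\,W-H+\ell(\Psi-\xi)\,\big],\qquad \cosh\eta=\cos\xi\cosh\beta_S .
\tag{29}
$$

To verify this, choose $\sinh\eta=\sinh\beta_S/\sqrt{1+s/b^2}$, with $b$ taken at $x=1$. The zeros of $L_{21}$ at $x=1$ are still $0$ and $\pm ib$, now with $Y=-2i\kappa k\beta'\cosh\beta_S$ at the latter two. Since $Q(ib)=-2\kappa b^2\sinh\beta_S$, the root $k_2$ again ends at $ib$. There $-2\kappa w\cosh\eta$ equals this value of $Y$, while $k_1$ is real. Stationarity in $H$ and $J$ follows as before.

Because $\partial_\eta W=-b$, stationarity in $\xi$ requires $b\sin\xi\cosh\beta_S=\ell\sinh\eta$. This is precisely the chosen value of $\eta$. The term $\ell\xi$ scales like $W$, so the comparison of the two actions at fixed $\beta_S$ also goes through. Isolated values of $\kappa$ at which $M=0$ or $\mathcal E=i\kappa$ are covered by analyticity of the cumulants.

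Finally, let us allow for a tunnel barrier of resistance $r/G_N$ at the normal reservoir. Then $r\theta'(0)=\sin\theta(0)$, and the barrier adds $r/\nu(0)$ to $R$ [3,11]. Eq. (5) gives the total spectral resistance at any energy, below or above the gap:

$$
\frac{G_N}{G(\varepsilon)}=\frac r{\nu(0)}+\frac{\alpha'(1)\tanh\beta(1)-\alpha'(0)\tanh\beta(0)-\kappa N}{M}.
\tag{30}
$$

Zeros of $M$ are treated by continuity, and $N$ is again an incomplete elliptic integral. This expression covers the whole crossover from reentrant to tunnel behavior studied numerically in [3]. A barrier at the superconductor only changes the end values and adds its own series resistance. For $r=0$ and $\kappa\to0$ at fixed $\varepsilon/\Delta<1$, eq. (30) reduces to the short-contact result $D=\beta_S\coth\beta_S$ of [1].

Our formulas apply to a uniform wire in the quasiclassical approximation. The counting statistics has been obtained for subgap energies and transparent contacts. Its extension to arbitrary interfaces, for which the noise can be computed by the method of [10], remains open.
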